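\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\theoremstyle{definition}
\newtheorem{exm}[subsection]{Example}

\newcommand{\A}{{\mathcal A}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\T}{{({\mathbb C}^*)^n}}
\newcommand{\bone}{{\mathbf 1}}
\newcommand{\D}{{\Delta}}
\newcommand{\la}{{\lambda}}
\newcommand{\La}{{\Lambda}}
\newcommand{\ep}{{\varepsilon}}
\newcommand{\bul}{{\bullet}}
\newcommand{\tM}{\widetilde{M}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
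\DeclareMathOperator{\ii}{i}

\begin{document}

\title{Arrangements, periods, and linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cohen and Orlik that the Aomoto
complex of a hyperplane arrangement is the linearization of the
universal complex for rank one local system cohomology.  By Stokes'
formula, integration of logarithmic forms along a generic flag is a
chain map from the first complex to the second.  This map is invertible
at the trivial local system, and the theorem follows.  We also
construct the universal complex by elementary means, without appeal to
stratified Morse theory, a Lefschetz theorem, or minimality.  Since the
chain map remains invertible for small weights, the tangent cone
theorem and the linearity of the resonance varieties follow as well.
\end{abstract}

\maketitle

\section{Introduction}
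\label{sec:intro}

Let $M$ be the complement of an arrangement $\A=\{H_1,\dots,H_n\}$ of
affine hyperplanes in $\C^\ell$.  A point $t\in\T$ determines a rank
one local system $\LL_t$ on $M$, with monodromy $t_j$ about $H_j$.  Its
cohomology, which underlies the theory of hypergeometric integrals
\cite{AK}, is computed by a complex due to Cohen \cite{C}.  The terms
are the groups $H^q(M_q,M_{q-1};\LL_t)$, where $M_0\subset\dots\subset
M_\ell=M$ are the sections of $M$ by a flag transverse to $\A$.  As $t$
varies, these complexes are the specializations of one complex
$(K^\bul_\La,\D^\bul(x))$ of free modules over
$\La=\C[x_1^{\pm1},\dots,x_n^{\pm1}]$, the {\em universal complex} of
Cohen-Orlik \cite{CO1}.  Its {\em linearization} is the sequence of
matrices over $R=\C[y_1,\dots,y_n]$ given by
\[
\D^q_*(y)=\frac{d}{ds}\D^q(e^{sy})\Bigr\rvert_{s=0},
\qquad\text{where } e^y=(e^{y_1},\dots,e^{y_n}).
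\]

On the combinatorial side, let $A$ be the complex Orlik-Solomon algebra
of $\A$, with generators $a_1,\dots,a_n$, and let $\mu^q(y):A^q\to
A^{q+1}$ be left multiplication by $a_y=\sum y_ja_j$.  The complex
$(R\otimes A^\bul,\mu^\bul(y))$ is the {\em Aomoto complex}.  The
purpose of this paper is to give a simple proof of the following result,
\cite[Theorem~1.2]{CO1}.

\begin{thm}[Cohen-Orlik] \label{thm:lin}
Let $\A$ be any arrangement, with any transverse flag.  Then the
linearization of the universal complex is a complex of $R$-modules
isomorphic to the Aomoto complex.
\end{thm}

The known proofs have two parts.  First, the universal complex is
obtained from stratified Morse theory \cite{GM,C}, or from a minimal
cell structure on $M$ \cite{DP,Ra}, which rests on Morse theory and
Lefschetz theorems such as \cite{HL}.  Second, the derivative of the
boundary map is identified with a cup product.  Cohen-Orlik do this by
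comparison with the complex of a torus, using acyclic models.
Dimca-Papadima \cite[Theorem~20]{DP} treat minimal CW-complexes whose
cohomology is generated in degree one.  Yoshinaga \cite[Appendix]{Yo}
takes a cellular map to a torus, computes the derivative there by
Stokes' formula, and concludes by injectivity in homology.
Papadima-Suciu \cite{PS} treat all minimal CW-complexes, by identifying
the first differential of the spectral sequence of the augmentation
ideal.  See also Libgober \cite{Li} on first order deformations of
local systems.

We do not compute the derivative.  Instead, we write down a map between
the two complexes themselves.

\begin{thm} \label{thm:period}
There are square matrices $P^q(y)$ of entire functions on $\C^n$ such
that $P^q(0)$ is invertible and
\begin{equation} \label{eq:main}
\D^q(e^y)\,P^q(y)=P^{q+1}(y)\,\mu^q(y).
\end{equation}
In particular, for $y$ near $0$, the complex $(A^\bul,\mu^\bul(y))$ is
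isomorphic to the specialization of the universal complex at $t=e^y$.
\end{thm}

Theorem~\ref{thm:lin} is the linear term of \eqref{eq:main}.  The proof
of Theorem~\ref{thm:period} rests on one observation: a holomorphic
$q$-form is closed on $M_q$ and vanishes on $M_{q-1}$, so it is already
a relative cocycle for the pair $(M_q,M_{q-1})$.  The entries of
$P^q(y)$ are the periods of such forms, and \eqref{eq:main} is Stokes'
formula.  No cell structure, comparison space, or spectral sequence is
needed.  We also replace the first part of the earlier proofs by a
direct induction, using flows and excision.  Apart from textbook
topology and calculus, the proofs of Theorems \ref{thm:lin} and
\ref{thm:period} quote only the Brieskorn-Orlik-Solomon description of
$H^*(M;\Z)$.

Several of the ideas have earlier sources.  The integrals are those of
the classical hypergeometric pairing \cite{AK}.  The closest proof of
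Theorem~\ref{thm:lin} is Yoshinaga's, where Stokes' formula is applied
to the first order term.  That logarithmic forms compute local system
cohomology for small weights is known from Schechtman-Varchenko
\cite[Section~4]{SV}, who also argue by perturbation from the trivial
local system, and from Esnault-Schechtman-Viehweg \cite{ESV}.  The
localization at vertices in Proposition~\ref{prop:pure} carries out by
hand a step familiar from stratified Morse theory and from Lefschetz
pencils, see \cite{GM,C,Ti}.

Both theorems are proved in Section~\ref{sec:lin}.  In
Section~\ref{sec:cons}, we recover the principal applications in
\cite{CO1}.

\section{Linearization}
\label{sec:lin}

In this section, we construct the universal complex and then map the
Aomoto complex to it.  A reader who takes the universal complex for
granted needs only its description in Section~\ref{subsec:univ}, and
the argument of Section~\ref{subsec:periods}.

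\subsection{Preliminaries}
Choose an affine equation $\alpha_j$ for $H_j$, and put
$\omega_j=d\alpha_j/(2\pi\ii\alpha_j)$.  Let $A_\Z$ be the integral
Orlik-Solomon algebra, so that $A=\C\otimes A_\Z$.  We regard elements
of $A$ as holomorphic forms on $M$ by means of the following result of
\cite{Br,OS}, see \cite[Sections 3.5 and 5.4]{OT}.

\begin{thm}[Brieskorn, Orlik-Solomon] \label{thm:BOS}
The assignment $a_j\mapsto\omega_j$ identifies $A_\Z$ with the ring of
forms generated by $1$ and the $\omega_j$.  The ring $H^*(M;\Z)$ is
torsion free, and passage to de Rham classes maps $A_\Z$ isomorphically
onto it.
\end{thm}

Let $\La_\Z=\Z[x_1^{\pm1},\dots,x_n^{\pm1}]$.  Call a pair of manifolds
$(Y,Z)$ {\em $q$-pure} if, with coefficients in any local system of
free rank one $\La_\Z$-modules on $Y$, the module $H_i(Y,Z)$ vanishes
for $i\ne q$ and is free of finite rank for $i=q$.  Purity is invariant
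under weak homotopy equivalence, and a pair is $q$-pure if it becomes
so after an excision.  We use three further elementary facts.

\begin{enumerate}
\item[(a)] If $(Y,Z)$ and $(Z,Z')$ are $q$-pure, then so is $(Y,Z')$,
by the exact sequence of the triple.

\item[(b)] If $(Y,Z)$ is $(q-1)$-pure and $Z$ is open, then the product
pair $(\C^*,\{\re w<0\})\times(Y,Z)$ is $q$-pure.  Indeed, excising the
negative real axis turns the first factor into $([0,1],\{0,1\})$ up to
homotopy, and the suspension isomorphism applies.

\item[(c)] Suppose that a semiflow on $Y$ maps an open set $Z$ into
itself, and that every trajectory enters $Z$.  Then every compact set
is carried into $Z$ in finite time, so $Z\subset Y$ is a weak homotopy
equivalence.
\end{enumerate}

\subsection{Generic sections}
The {\em edges} of $\A$ are $\C^\ell$ and the nonempty intersections of
its hyperplanes.  Those of dimension zero are {\em vertices}.  Call an
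affine function $f:\C^\ell\to\C$ {\em generic} if it is nonzero at each
vertex and nonconstant on every other edge.  Given such an $f$, let
$\ep$ be the least value of $|f|$ at a vertex, or $\infty$ if there is
no vertex, and put
\[
F=f^{-1}(0),\qquad D=\{w\in\C\mid |w|<\ep\},\qquad
W_r=\{z\in M\mid 0<|f(z)|<r\}.
\]

\begin{lem} \label{lem:field}
On the complement of the vertices in $\C^\ell$, there is a bounded
smooth vector field $\xi$ which is tangent to each $H_j$ and satisfies
$df(\xi)=1$.  Moreover, $M\cap f^{-1}(D)\cong D\times(M\cap F)$, with
$f$ corresponding to the first projection.
\end{lem}
\begin{proof}
For each edge $X$ of positive dimension, choose a vector $e_X$ parallel
to $X$ with $df(e_X)=1$, and let $O_X$ be the complement of the
hyperplanes which do not contain $X$.  The sets $O_X$ form a finite
open cover of the complement of the vertices.  Take a subordinate
partition of unity $\{\rho_X\}$, and put $\xi=\sum\rho_Xe_X$.  At a
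point of $H_j$, only edges $X\subset H_j$ contribute, so $\xi$ is
tangent to $H_j$.

For $w\in D$, the field $w\xi$ is also bounded and tangent to each
$H_j$, and it changes $f$ at the constant rate $w$.  Since $f^{-1}(D)$
contains no vertex, we may follow it for unit time from any $z\in M\cap
F$.  This defines a map $D\times(M\cap F)\to M\cap f^{-1}(D)$, and
flowing backwards gives the inverse.
\end{proof}

\begin{prop} \label{prop:pure}
If $\ell\ge1$ and $f$ is generic, then $(W_\infty,W_\ep)$ and $(M,M\cap
F)$ are $\ell$-pure.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:field}, the second pair is equivalent to $(M,M\cap
f^{-1}(D))$, from which the first is obtained by excising $M\cap F$.
So it suffices to treat the first pair.  We use induction on $\ell$.

\smallskip
{\em Step 1: a single vertex.}  Let $N$ be the complement of an
arrangement of linear hyperplanes in $\C^\ell$ with intersection
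$\{0\}$.  Let $g$ be a linear form which is nonconstant on each edge of
positive dimension, and let $N^-=N\cap\{\re g<0\}$.  We claim that
$(N,N^-)$ is $\ell$-pure.  For $\ell=1$, this is (b) with $Y$ a point
and $Z$ empty.

For $\ell>1$, let $\alpha$ be a linear form defining one of the
hyperplanes.  Then $U=N\cap\{\alpha=1\}$ is an arrangement complement
of dimension $\ell-1$, and $(s,u)\mapsto su$ identifies $\C^*\times U$
with $N$.  The function $g$ is generic for $U$, since an edge
$X\cap\{\alpha=1\}$ is either a point spanning $X$, or a translate of
the positive dimensional edge $X\cap\ker\alpha$.  Let $\ep'$, $D'$,
$W'_r$ be the objects associated to $U$ and $g$, and consider the open
subset
\[
O=\C^*\times(U\cap g^{-1}(D'))\cong\C^*\times D'\times(U\cap\ker g)
\]
of $N$.  In the coordinates $(s,w)\in\C^*\times D'$, the set $O\cap
N^-$ is given by $\re(sw)<0$.  After the rotation $w\mapsto sw/|s|$,
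this condition just replaces $D'$ by a half disk.  So $O\cap N^-\subset
O$ is a homotopy equivalence, and by excision $(N^-\cup O,N^-)$ has
zero homology.

Now excise $N\cap\ker g$, which lies in $O$, from $(N,N^-\cup O)$.  In
the coordinates $(s\,g(u),u)$, what remains is exactly
\[
(\C^*,\{\re w<0\})\times(W'_\infty,W'_{\ep'}).
\]
This pair is $\ell$-pure by induction and (b).  The claim follows from
(a).

\smallskip
{\em Step 2: localization.}  Let $c$ be a value of $|f|$ at a vertex of
$\A$, and let $c'$ be the next larger such value, or $\infty$ if there
is none.  By (a), it is enough to show that $(W_{c'},W_c)$ is
$\ell$-pure.  Choose $\kappa>0$ with $\kappa|\xi|\le1$.  Each vertex $v$
with $|f(v)|=c$ has the convex open neighborhood
\[
B_v=\{z\mid \max(|f(z)|,c)+\kappa|z-v|<c+\delta\}.
\]
Take $\delta>0$ so small that these sets are disjoint, lie in
$\{0<|f|<c'\}$, and each $B_v$ meets only hyperplanes through $v$.  Put
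\[
\Omega=\{|f|<c\}\cup\bigcup_v B_v
=\{|f|<c\}\cup\bigcup_v\{|f|+\kappa|z-v|<c+\delta\}.
\]

On $\{|f|<c'\}$, choose a smooth function $\chi$ with values in $[0,1]$
which vanishes near the vertices and equals $1$ outside $\Omega$.
Along a trajectory of $-\chi f\xi$, we have $\dot f=-\chi f$, and the
speed is at most $\chi|f|/\kappa$.  Hence $|f|$ and the functions
$|f|+\kappa|z-v|$ do not increase.  It follows that the flow exists for
all positive time and preserves $W_{c'}$ and $\Omega$.  Outside
$\Omega$, the function $|f|$ decays exponentially, so every trajectory
enters $\Omega$.  By (c), we may replace $W_{c'}$ by
$W_{c'}\cap\Omega$.  Excision then leaves the disjoint union of the
pairs
\[
(M\cap B_v,\ M\cap B_v\cap\{|f|<c\}).
\]

Take $v$ as origin, let $N$ be the complement of the hyperplanes
through $v$, and write $f=f(v)(1+g)$ with $g$ linear.  The last pair
becomes $(N\cap B_v,N\cap B_v\cap\{|1+g|<1\})$.  By (c), applied to the
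semiflow $z\mapsto e^{-s}z$ on $N$ and on $N^-$, it is weakly
equivalent to $(N,N^-)$, which is $\ell$-pure by Step 1.
\end{proof}

\subsection{The universal complex} \label{subsec:univ}
Fix a flag of affine subspaces $\emptyset=F_{-1}\subset
F_0\subset\dots\subset F_\ell=\C^\ell$ transverse to $\A$.  This means
that, for each edge $X$, the intersection $F_q\cap X$ has dimension
$q-\codim X$, and is empty if this number is negative.  Then
$M_q=M\cap F_q$ is the complement of an arrangement in $F_q$, and for
$q\ge1$ an equation of $F_{q-1}$ in $F_q$ is generic for it.  By
Proposition~\ref{prop:pure}, and since $M_0$ is a point,
$(M_q,M_{q-1})$ is $q$-pure for every $q$.

Consider the covering of $M$ on which the $\alpha_j$ have logarithms,
\[
\tM=\{(z,u)\in M\times\C^n\mid \exp(2\pi\ii u_j)=\alpha_j(z)
\text{ for all } j\},
\]
and let $x_j$ act by the deck transformation $u_j\mapsto u_j+1$.  Write
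$\tM_q$ for the preimage of $M_q$.  By purity, the only nonzero
homology of $(\tM_q,\tM_{q-1})$ is
\[
C_q=H_q(\tM_q,\tM_{q-1};\Z),
\]
and this is a free $\La_\Z$-module of finite rank.  Fix a basis for it,
and let $\partial:C_{q+1}\to C_q$ be the boundary map of the triple.

Any $\La_\Z$-module $E$ is a local system on $M$, whose cochains are
the $\La_\Z$-linear maps from the singular chains of $\tM$ to $E$.  A
nonnegative chain complex of free modules with free homology is chain
homotopy equivalent to its homology.  Hence $H^i(M_q,M_{q-1};E)=0$ for
$i\neq q$, and evaluation gives
\[
H^q(M_q,M_{q-1};E)=\Hom_{\La_\Z}(C_q,E).
\]
The coboundary maps of the triples are the transposes of the maps
$\partial$.  As in the case of cellular cohomology, the vanishing for
$i\ne q$ implies that the resulting complex computes $H^*(M;E)$.

For $E=\La$, we obtain the universal complex $(K^\bul_\La,\D^\bul(x))$.
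In the dual bases, the matrices $\D^q(x)$ have entries in $\La_\Z$.
For $E=\C_t$, the module $\C$ on which $x_j$ acts by $t_j$, we obtain
Cohen's complex, with terms $H^q(M_q,M_{q-1};\LL_t)$ and matrices
$\D^q(t)$.  It is therefore the specialization of $K^\bul_\La$ at $t$.

\begin{lem} \label{lem:const}
With coefficients in $\Z$ or $\C$, the natural maps
\[
H^q(M_q,M_{q-1})\longrightarrow H^q(M_q)\longleftarrow H^q(M)
\]
are isomorphisms.  In particular, $K^q_\La$ has rank $b_q=\dim A^q$.
\end{lem}
\begin{proof}
By Theorem~\ref{thm:BOS}, each ring $H^*(M_p)$ is generated by the
classes of the $\omega_j$.  So all restriction maps are surjective, and
the sequences
\[
0\to H^q(M_p,M_{p-1})\to H^q(M_p)\to H^q(M_{p-1})\to0
\]
are exact.  The first group vanishes for $p\ne q$.  Taking $p<q$ gives
$H^q(M_{q-1})=0$, so $p=q$ gives the first isomorphism.  Taking $p>q$
gives the second.
\end{proof}

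\subsection{Periods} \label{subsec:periods}
For $y\in\C^n$, let $\Phi_y=\exp(\sum y_ju_j)$, a holomorphic function
on $\tM$.  Since $du_j=\omega_j$, and since the forms $\eta\in A$ are
closed, we have
\begin{equation} \label{eq:Phi}
x_j^*(\Phi_y\eta)=e^{y_j}\Phi_y\eta\qquad\text{and}\qquad
d(\Phi_y\eta)=\Phi_y\,a_y\wedge\eta.
\end{equation}
We can now prove the main results.

\begin{proof}[Proof of Theorem~\ref{thm:period}]
Let $\eta\in A^q$.  The holomorphic $q$-form $\Phi_y\eta$ is closed on
$\tM_q$ and zero on $\tM_{q-1}$, because these manifolds have complex
dimensions $q$ and $q-1$.  So its integral over a smooth relative cycle
$\sigma$ depends only on the class of $\sigma$ in $C_q$.  By the first
formula in \eqref{eq:Phi}, we obtain a linear map
\[
P^q(y):A^q\to\Hom_{\La_\Z}(C_q,\C_{e^y}),\qquad
\langle P^q(y)\eta,\sigma\rangle=\int_\sigma\Phi_y\eta.
\]
Its matrix entries are integrals over fixed finite chains, which
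represent the basis of $C_q$, so they are entire in $y$.  For
$\sigma\in C_{q+1}$, Stokes' formula and the second formula in
\eqref{eq:Phi} give
\[
\int_{\partial\sigma}\Phi_y\eta=\int_\sigma\Phi_y\,a_y\wedge\eta,
\]
and this is \eqref{eq:main}.  Finally, $\Phi_0=1$, so the class
$P^q(0)\eta\in H^q(M_q,M_{q-1};\C)$ maps to the de Rham class of $\eta$
in $H^q(M_q;\C)$.  By Theorem~\ref{thm:BOS} and Lemma~\ref{lem:const},
$P^q(0)$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Since $\mu^q(y)$ is linear in $y$ and $P^q(0)$ is invertible, the
constant term of \eqref{eq:main} gives $\D^q(\bone)=0$, where
$\bone=(1,\dots,1)$.  The linear term is then
\[
\D^q_*(y)\,P^q(0)=P^{q+1}(0)\,\mu^q(y).
\]
Thus the constant matrices $P^q(0)$ provide the required isomorphism.
\end{proof}

\begin{exm}
Let $M=\C^*$, $\alpha_1=z$, and $M_0=\{1\}$.  Then $\tM$ is the
$u$-plane, and $C_0$ and $C_1$ are generated by the point $0$ and the
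segment $[0,1]$.  We find $\D^0(x)=x-1$, $\mu^0(y)=y$, $P^0(y)=1$, and
$P^1(y)=\int_0^1e^{yu}\,du=(e^y-1)/y$.
\end{exm}

\begin{rem} \label{rem:Z}
The proof shows that $P^q(0)$ carries $A^q_\Z$ onto
$H^q(M_q,M_{q-1};\Z)$.  So Theorem~\ref{thm:lin} holds over $\Z$: in a
suitable basis of $A_\Z$, we have $\D^q_*(y)=\mu^q(y)$.
\end{rem}

\begin{rem}
The universal complex may also be defined using a minimal CW-model of
$M$, see \cite[Section~4]{CO2}.  This does not affect either theorem.
If $\Psi(x)$ is a chain homotopy equivalence from $K^\bul_\La$ to a
finite free complex whose boundary maps vanish at $\bone$, then
$\Psi(\bone)$ is invertible, and we may replace $P(y)$ by
$\Psi(e^y)P(y)$.
\end{rem}

\section{Applications}
\label{sec:cons}

The results of this section are known.  We include them because they
follow quickly from Theorem~\ref{thm:period}, which controls the ranks
of $\D^q(t)$ on a whole neighborhood of $\bone$.

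\subsection{Jump loci and lower bounds}
The cohomology support loci of $M$ and the resonance varieties of $A$
are the sets
\begin{align*}
\Sigma^q_m&=\{t\in\T\mid\dim H^q(M;\LL_t)\ge m\},\\
\RR^q_m&=\{y\in\C^n\mid\dim H^q(A^\bul,a_y\wedge)\ge m\}.
\end{align*}
They are algebraic, being defined by minors of
$\D^{q-1}(t)\oplus\D^q(t)$ and of $\mu^{q-1}(y)\oplus\mu^q(y)$
respectively, and $\RR^q_m$ is a cone.

\begin{lem} \label{lem:line}
For $y$ near $0$, we have $y\in\RR^q_m$ if and only if
$e^y\in\Sigma^q_m$.  For arbitrary $y$, we have $y\in\RR^q_m$ if and
only if $e^{sy}\in\Sigma^q_m$ for all $s\in\C$.
\end{lem}
\begin{proof}
The first statement is immediate from Theorem~\ref{thm:period}.  For
the second, apply the first to $sy$ with $s\ne0$ small, and note that
the analytic set $\{s\in\C\mid e^{sy}\in\Sigma^q_m\}$ is either
discrete or all of $\C$.
\end{proof}

Taking $s=2\pi\ii$ yields the bound of Libgober-Yuzvinsky \cite{LY}.

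\begin{cor}
If $t=e^{2\pi\ii\la}$, then $\dim H^q(A^\bul,a_\la\wedge)\le\dim
H^q(M;\LL_t)$ for all $q$.
\end{cor}

The next result is from \cite[Section~3]{CO1}.  For its second part,
conjectured by Falk, we use an argument of Dimca-Papadima-Suciu
\cite[Lemma~4.3]{DPS}.

\begin{cor}
The variety $\RR^q_m$ is the tangent cone to $\Sigma^q_m$ at $\bone$,
and is a finite union of rational linear subspaces of $\C^n$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:line}, the exponential map identifies the germ of the
cone $\RR^q_m$ at $0$ with the germ of $\Sigma^q_m$ at $\bone$.  Its
derivative at $0$ is the identity, which gives the first assertion.

Choose finitely many equations $\sum c_kx^k$ for $\Sigma^q_m$, with
exponents in a finite set $S\subset\Z^n$.  The function $s\mapsto\sum
c_ke^{s\,k\cdot y}$ vanishes identically if and only if the $c_k$ sum
to zero on each level set of $k\mapsto k\cdot y$.  This condition
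persists when level sets merge.  So by Lemma~\ref{lem:line}, if
$\RR^q_m$ contains $y$, it contains the intersection of all the
subspaces $(k-k')^\perp$, with $k,k'\in S$, which pass through $y$.
There are finitely many such intersections.
\end{proof}

\subsection{Rational and non-resonant weights}
The following upper bound is due to Cohen-Orlik
\cite[Theorem~1.3]{CO1} and, in this form, to Papadima-Suciu \cite{PS}.
The statement in \cite{CO1} allows any denominator $N$ and uses ranks
over $\Z/N\Z$.  We make no claim here about denominators which are not
prime powers.

\begin{cor}
Let $p$ be a prime, let $\zeta$ be a root of unity of order $p^r>1$,
and let $t=(\zeta^{k_1},\dots,\zeta^{k_n})$ with $k\in\Z^n$.  Then, for
all $q$,
\[
\dim_\C H^q(M;\LL_t)\le
\dim_{\F_p}H^q(\F_p\otimes A^\bul_\Z,a_k\wedge).
\]
\end{cor}
\begin{proof}
Since $\D^q(\bone)=0$, we may write
$\D^q(z^{k_1},\dots,z^{k_n})=(z-1)G(z)$, with $G$ a matrix over
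$\Z[z^{\pm1}]$.  By Remark~\ref{rem:Z}, $G(1)=\mu^q(k)$.  A minor of
$G$ which vanishes at $\zeta$ is divisible in $\Z[z^{\pm1}]$ by the
$p^r$-th cyclotomic polynomial, so its value at $1$ is divisible by
$p$.  Hence $\rank_\C\D^q(t)\ge\rank_{\F_p}\mu^q(k)$ for every $q$, and
the bound follows.
\end{proof}

Finally, we recover the vanishing theorem \cite[Theorem~1.1]{CO1}.

\begin{cor}
Suppose that $\A$ has a vertex, and that $t$ is non-resonant, that is,
the Betti numbers $\dim H^q(M;\LL_t)$ take their least possible values.
Then $H^q(M;\LL_t)=0$ for $q\ne\ell$, and $\dim H^\ell(M;\LL_t)$ is the
absolute value of the Euler characteristic of $M$.
\end{cor}
\begin{proof}
Yuzvinsky \cite{Yu} showed that, for such $\A$ and for $y$ outside a
finite union of hyperplanes, $H^q(A^\bul,a_y\wedge)=0$ for $q\ne\ell$.
Applying Theorem~\ref{thm:period} to a small such $y$, we see that the
least value of $\dim H^q(M;\LL_t)$ is zero for $q\ne\ell$.  For every
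$t$, the alternating sum of the Betti numbers is $\sum(-1)^qb_q$ by
Lemma~\ref{lem:const}, and this determines the remaining one.
\end{proof}

\end{document}
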